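\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ZZbar}{\overline{\bbZ}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\numberwithin{equation}{section}

\title[Irreducibility of dynamical modular curves]{A Short Proof of the Irreducibility of Dynamical Modular Curves for Quadratic Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
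To each admissible directed graph $G$, Doyle attached a curve $X_1(G)$ that classifies the maps $z^2+c$ carrying a configuration of preperiodic points of shape $G$, and he proved that $X_1(G)$ is irreducible in characteristic zero. We give a short, self-contained proof of this theorem by computing the Galois group of all the preperiodic points of $z^2+t$ directly. We assume neither Bousch's theorems on dynatomic polynomials nor any fact about the Mandelbrot set. The only result quoted from complex dynamics is the classical Leau--Fatou description of parabolic cycles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a map from a set to itself, with iterates $f^n$. A point $x$ is \textbf{preperiodic} if its orbit $\{f^n(x):n\ge0\}$ is finite. Its \textbf{preperiod} is then the least $M\ge0$ for which $f^M(x)$ is periodic, and its \textbf{portrait} is the pair $(M,N)$, where $N$ is the period of $f^M(x)$. Throughout, \emph{period} means exact period. Drawing an arrow from each $x$ to $f(x)$ turns the preperiodic points into a directed graph.

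Morton and Silverman \cite{MS} conjectured that the number of preperiodic points of a rational map over a number field is bounded in terms of the degrees of the map and the field. For the polynomials $f_c(z):=z^2+c$, work on this conjecture, such as Poonen's \cite{Poonen}, proceeds by asking which graphs can occur, and each candidate graph leads to a curve. Doyle \cite{Doyle} constructed these curves $X_1(G)$ for all \emph{admissible} graphs $G$ (see \S\ref{sec:dmc}) and proved the following.

\begin{thm}[Doyle]\label{thm:irred}
If $G$ is an admissible graph, then $X_1(G)$ is irreducible over every field of characteristic zero.
\end{thm}

He also determined the Galois group of the generic preperiodic points.

\begin{thm}[Doyle]\label{thm:galois}
Let $\G$ be the graph of preperiodic points of $f_t(z)=z^2+t$ in an algebraic closure of $\bbC(t)$. Every automorphism of $\G$ is induced by a field automorphism over $\bbC(t)$.
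\end{thm}

The proof in \cite{Doyle} starts from Bousch's computation \cite{Bousch} of the Galois group of the points of each single portrait. It then builds morphisms among the curves $X_1(G)$, writes the largest of them as fiber products, and separates the branch loci of the factors using results of Douady and Hubbard \cite{DH} on the Mandelbrot set. Bousch's theorem for periodic points has been reproved by Morton \cite{Morton96,Morton98}, and by Lau--Schleicher \cite{LS,Schleicher} and Buff--Tan \cite{BT} through parameter rays and kneading sequences. Gao \cite{Gao} reproved and generalized the preperiodic case.

Our purpose is to replace this whole chain, including Bousch's theorems, by one short argument. It has three steps.
\begin{enumerate}
\item Any two cycles of the same length are Galois conjugate. Otherwise two factors of the dynatomic polynomial would have a unit as their resultant, which is impossible at $t=0$, where the periodic points are roots of unity.
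\item A loop around one parameter moves periodic points of only one period, and exchanges at most two cycles. Such loops generate the Galois group. With (1) and one explicit rotation, this gives the full group on the periodic points, for all periods at once.
\item For each portrait $(M,N)$ with $M\ge2$, some loop exchanges two points $\pm x$ of that portrait and fixes all other points of preperiod at most $M$. Induction on $M$ gives Theorem~\ref{thm:galois}.
\end{enumerate}
Theorem~\ref{thm:irred} follows because the components of $X_1(G)$ are the Galois orbits of embeddings of $G$ in $\G$. No fiber products, parameter rays, hyperbolic components or expansions at infinity are needed. Apart from basic algebra and the simple connectivity of $\bbC$, we quote only Theorem~\ref{thm:fatou}.

Several ingredients have earlier sources. The closest is Morton's irreducibility theorem \cite[Thm.~B]{Morton96}, to which we owe the plan of step (1): two factors would have a constant resultant, and this can be tested at $t=0$. Morton uses expansions at infinity, and he assumes that the polynomial defining the parabolic parameters is squarefree, which for $z^2+t$ comes from the theory of the Mandelbrot set. Here Lemmas~\ref{lem:sep} and~\ref{lem:transverse} suffice. Lemma~\ref{lem:transverse} is due to Douady and Hubbard \cite{DH}, and we prove it by the contraction argument of Thurston, Epstein \cite{Epstein99} and Levin \cite{Levin}, as do Buff and Tan \cite{BT}. Monodromy around parabolic parameters is the standard route to the Galois group of periodic points \cite{Bousch,LS,Morton98}. The $2$-adic computation in Lemma~\ref{lem:mis} is a compressed form of one by Epstein and Poonen \cite[Appendix]{Epstein12}, which goes back to Gleason and Douady--Hubbard. The parameters in that lemma are counted exactly in \cite{HT}, and ramification over them is also used in \cite{Gao,DP}. We include proofs of the versions we need.

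The article is organized as follows. In \S\ref{sec:dmc} we recall the curves $X_1(G)$ and describe their components. We carry out the three steps in \S\ref{sec:galois}, and we deduce both theorems in \S\ref{sec:irred}.

\section{Dynamical modular curves}\label{sec:dmc}

Fix an algebraic closure $\Omega$ of $\bbC(t)$, put $\Gamma:=\Gal(\Omega/\bbC(t))$, and write $f:=f_t$. The group $\Gamma$ acts by automorphisms on the graph $\G\subset\Omega$ of preperiodic points of $f$.

\subsection{Dynatomic polynomials}

For $m\ge0$ and $n\ge1$, set
\[
F_{m,n}(z,t):=f^{m+n}(z)-f^m(z)\in\bbZ[z,t],\qquad F_n:=F_{0,n}.
\]
These polynomials are monic in $z$. Let $V_{m,n}\subset\G$ be the set of roots of $F_{m,n}$; it consists of the points of portrait $(M,N)$ with $M\le m$ and $N\mid n$. By the chain rule,
\begin{equation}\label{eq:deriv}
\frac{\partial F_{m,n}}{\partial z}=\Big((f^n)'\big(f^m(z)\big)-1\Big)\prod_{j=0}^{m-1}2f^j(z).
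\end{equation}

\begin{lem}\label{lem:sep}
The polynomial $F_n$ is separable over $K(t)$ for every field $K$, of any characteristic. Moreover $0\notin\G$, and each $F_{m,n}$ is separable over $\bbC(t)$.
\end{lem}

\begin{proof}
Give $\overline{K(t)}$ an absolute value that is trivial on $K$ and has $|t|>1$. If $|x|\le1$, then $|f^j(x)|=|t|^{2^{j-1}}$ for $j\ge1$. Hence every preperiodic point satisfies $|x|>1$. For a periodic point $x$, the number $(f^n)'(x)=2^n\prod_{j<n}f^j(x)$ is therefore zero or of absolute value greater than $1$, so it is not $1$. Now apply \eqref{eq:deriv}.
\end{proof}

Thus every $y\in\G$ has two distinct preimages $\pm x$. The \textbf{dynatomic polynomials} are
\[
\Phi_{0,N}=\Phi_N:=\prod_{n\mid N}F_n^{\,\mu(N/n)},\qquad
\Phi_{M,N}(z,t):=\frac{\Phi_N(f^M(z),t)}{\Phi_N(f^{M-1}(z),t)}\quad(M\ge1).
\]
By Lemma~\ref{lem:sep} and M\"obius inversion, $\Phi_{M,N}$ is the product of $z-x$ over the points $x\in\G$ of portrait $(M,N)$. It lies in $\bbZ[z,t]$, being an exact quotient of monic polynomials. The number of $N$-cycles in $\G$ is $R(N):=\frac1N\sum_{n\mid N}\mu(N/n)2^n$.

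\subsection{Admissible graphs}

\begin{defn}
A finite directed graph $G$ is \textbf{admissible} if all out-degrees are $1$, all in-degrees are $0$ or $2$, and the number of $N$-cycles is at most $R(N)$ for each $N$.
\end{defn}

\begin{rem}
In \cite{Doyle} the last condition is written only for $N\ge2$. We take it to include $N=1$, since the curve defined below is empty if $G$ has more than $R(1)=2$ fixed points.
\end{rem}

We also write $f$ for the map that moves a vertex of $G$ along its outgoing edge, and $-P$ for the other vertex with the same image as $P$. An \textbf{embedding} of graphs is an injection that commutes with $f$. Embeddings preserve portraits, and an embedding $\iota:G\to\G$ satisfies $\iota(-P)=-\iota(P)$.

\begin{lem}\label{lem:extend}
If $X\subseteq V_{m,n}$ and $f(X)\subseteq X$, then every embedding $\iota:X\to V_{m,n}$ extends to an automorphism of $V_{m,n}$. In particular, $\Aut(V_{m,n})$ is transitive on the points of each portrait.
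\end{lem}

\begin{proof}
The sets $X$ and $\iota(X)$ contain equally many cycles of each length. Pairing off the remaining cycles, we may assume that $X\supseteq V_{0,n}$. If $X\ne V_{m,n}$, choose $x\in V_{m,n}\setminus X$ with $f(x)\in X$. The point $\iota(f(x))$ has the same preperiod as $f(x)$, which is less than $m$, so both of its preimages lie in $V_{m,n}$. Only a preimage of $f(x)$ can be sent by $\iota$ to one of them, so at least one is not in $\iota(X)$. Send $x$ to it, and repeat. For the last statement, take $X$ to be an orbit.
\end{proof}

\subsection{The curves $X_1(G)$}

We recall the construction of \cite[\S2]{Doyle}. Let $G$ be admissible. The subgraph \textbf{generated} by a set of vertices consists of all $\pm f^k(P)$ with $P$ in the set and $k\ge0$. Fix a generating set $P_1,\dots,P_r$ of $G$ with $r$ minimal. Let $(M_i,N_i)$ be the portrait of $P_i$, let $G_i$ be the subgraph generated by $P_1,\dots,P_i$, and let $\calD$ be the set of $i$ such that the orbit of $P_i$ misses $G_{i-1}$. We impose conditions on $(x_1,\dots,x_r,t)\in\bbA^{r+1}$, index by index.

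For $i\in\calD$, the conditions are
\begin{gather}
\Phi_{M_i,N_i}(x_i,t)=0,\label{eq:new}\\
f^{M_i}(x_i)\ne f^{M_j+k}(x_j)\quad\text{for $j\in\calD$ with $j<i$ and $N_j=N_i$, and $0\le k<N_i$.}\label{eq:ineq}
\end{gather}
For $i\notin\calD$, let $\kappa_i$ be least with $Q_i:=f^{\kappa_i}(P_i)\in G_{i-1}$. By minimality of $r$, we have $\kappa_i\ge1$ and $Q_i$ is not a generator. Its preimages $\pm f^{\kappa_i-1}(P_i)$ lie outside $G_{i-1}$, so $Q_i=-f^{\lambda_i}(P_{j_i})$ for some $j_i<i$ and $\lambda_i\ge0$. (A particular choice is made in \cite{Doyle}; any will do here.) The condition is
\begin{equation}\label{eq:old}
f^{\kappa_i}(x_i)+f^{\lambda_i}(x_{j_i})=0.
\end{equation}

\begin{defn}
The curve $Y_1(G)\subseteq\bbA^{r+1}_\bbQ$ is the Zariski closure, with its reduced structure, of the locus defined by \eqref{eq:new}--\eqref{eq:old}. The \textbf{dynamical modular curve} $X_1(G)$ is the normalization of its projective closure.
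\end{defn}

\begin{prop}\label{prop:components}
There is an embedding $G\to\G$, and the irreducible components of $Y_1(G)$ over $\bbC$ are in bijection with the $\Gamma$-orbits of such embeddings.
\end{prop}

\begin{proof}
The $i$th equation is monic in $x_i$ and involves only $t,x_1,\dots,x_i$. So the equations \eqref{eq:new} and \eqref{eq:old} define an algebra that is finite and free over $\bbC[t]$, and every component of its spectrum dominates the $t$-line. Hence the components of $Y_1(G)$ correspond to the $\Gamma$-orbits of solutions of \eqref{eq:new}--\eqref{eq:old} in $\Omega^r$.

An embedding $\iota$ is determined by the tuple $(\iota(P_i))_i$, and this tuple is a solution. For the converse, suppose inductively that $x_1,\dots,x_{i-1}$ come from an embedding $\iota:G_{i-1}\to\G$, and that $x_i$ satisfies the conditions of index $i$.

If $i\in\calD$, the conditions say that $x_i$ has the same portrait as $P_i$ and that its orbit misses $\iota(G_{i-1})$. Such an $x_i$ exists, because $G_{i-1}$ has fewer than $R(N_i)$ cycles of length $N_i$.

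If $i\notin\calD$, the condition says that $f^{\kappa_i}(x_i)=\iota(Q_i)$, which again has a solution. Since $\iota(Q_i)$ has no preimage in $\iota(G_{i-1})$, the orbit of $x_i$ first enters $\iota(G_{i-1})$ after exactly $\kappa_i$ steps.

In both cases, $f^k(P_i)\mapsto f^k(x_i)$ extends $\iota$ injectively to the orbit of $P_i$, and the rule $\iota(-P)=-\iota(P)$ then extends it to an embedding of $G_i$. So solutions exist, and they correspond $\Gamma$-equivariantly to embeddings.
\end{proof}

\section{The Galois group of the preperiodic points}\label{sec:galois}

\subsection{Local monodromy}

By a \textbf{place} above $c\in\bbC$ we mean an embedding of $\Omega$, over $\bbC(t)$, in the field of Puiseux series in $t-c$. A place gives a valuation $v$ with $v(t-c)=1$. It also gives a \textbf{local monodromy} $\sigma\in\Gamma$, induced by the substitutions $(t-c)^{1/e}\mapsto\exp(2\pi i/e)(t-c)^{1/e}$, which generates the inertia group of the place in any finite Galois extension. Since $\bbC$ is simply connected, it has no nontrivial connected unramified cover. Therefore \emph{the local monodromies generate every finite Galois group over $\bbC(t)$}.

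A point $x\in\G$ is integral over $\bbC[t]$, so it has a \textbf{reduction} $\bar x\in\bbC$, the constant term of its series. We have $\overline{f(x)}=f_c(\bar x)$ and $\overline{\sigma x}=\bar x$. The number of $x\in V_{m,n}$ reducing to $z_0$ is the multiplicity of $z_0$ as a root of $F_{m,n}(z,c)$.

\begin{lem}\label{lem:local}
Let $H\in\bbC[[t-c]][z]$ be monic, and let $\alpha\in\bbC[[t-c]]$ satisfy $v(H(\alpha))=1$. Then the roots $x$ of $H$ with $\bar x=\bar\alpha$ form a single $\sigma$-orbit.
\end{lem}

\begin{proof}
In $H(\alpha)=\prod_x(\alpha-x)$, the factors with $\bar x\ne\bar\alpha$ have valuation $0$. Each $\sigma$-orbit of the other roots contributes an element of $\bbC((t-c))$ of positive valuation, and this valuation is an integer.
\end{proof}

\subsection{Parabolic parameters}

A $k$-cycle of $f_c$ through $z_0$ is \textbf{parabolic} if its multiplier $(f_c^k)'(z_0)$ is a root of unity.

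\begin{thm}[{Leau, Fatou; see \cite[\S10]{Milnor}}]\label{thm:fatou}
For $c\in\bbC$, the map $f_c$ has at most one parabolic cycle. If this cycle has length $k$ and its multiplier has order $q$, then each of its points is a root of $F_n(z,c)$ of multiplicity $q+1$ whenever $kq\mid n$.
\end{thm}

Indeed, by the flower theorem the multiplicity is $\nu q+1$, where $\nu\ge1$ is the number of cycles of immediate basins attached to the parabolic cycle. Each cycle of basins contains a critical point \cite[Thm.~10.15]{Milnor}, and $f_c$ has only one in $\bbC$.

\begin{lem}\label{lem:collide}
Fix a place above $c$, and let $Z$ be the set of periodic points of $\G$ whose reduction lies on a parabolic cycle of $f_c$.
\begin{enumerate}
\item[(a)] If two distinct periodic points have the same reduction, then both lie in $Z$.
\item[(b)] If $f_c$ has a parabolic cycle, with $k$ and $q$ as above, then $Z$ is the union of two distinct cycles, of lengths $k$ and $kq$.
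\item[(c)] The periodic points moved by $\sigma$ all lie in $Z$ and have the same period. On the set of cycles, $\sigma$ acts trivially or as a transposition.
\end{enumerate}
\end{lem}

\begin{proof}
A root $z_0$ of $F_n(z,c)$ is multiple exactly when $(f_c^n)'(z_0)=1$, that is, when $z_0$ is on the parabolic cycle and $kq\mid n$. This gives (a). With Theorem~\ref{thm:fatou}, it also shows that $Z\cap V_{0,n}$ has $k+kq$ points if $kq\mid n$, has $k$ points if $k\mid n$ but $kq\nmid n$, and is empty otherwise. This gives (b).

Since $\sigma$ preserves reductions, it fixes the periodic points outside $Z$, by (a). This proves (c) unless $q>1$. In that case $\sigma$ preserves both cycles in $Z$, and it fixes the $k$-cycle pointwise because reduction is injective on that cycle.
\end{proof}

\begin{lem}\label{lem:transverse}
If $z_0$ has period $n$ for $f_c$ and $(f_c^n)'(z_0)=1$, then $\frac{\partial F_n}{\partial t}(z_0,c)\ne0$.
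\end{lem}

\begin{proof}
Put $z_j:=f_c^j(z_0)$ and $\rho_j:=1/(f_c^j)'(z_0)$. Both depend only on $j$ modulo $n$, and $\rho_j=2z_j\rho_{j+1}$. By the chain rule, the derivative in question is
\[
s:=\sum_{j=1}^n(f_c^{n-j})'(z_j)=\sum_{j=1}^n\rho_j.
\]
The rational function $g(z):=\sum_{j=1}^n\rho_j/(z-z_j)$ is nonzero and locally integrable. Since $z^2-z_j^2=f_c(z)-z_{j+1}$, we have
\[
g(z)+g(-z)=\sum_{j=1}^n\frac{4\rho_{j+1}z_j^2}{z^2-z_j^2}=4z^2g(f_c(z))-4s.
\]
Let $D$ be a disk about $0$ so large that $U:=f_c^{-1}(D)$ has closure inside $D$. The map $f_c:U\to D$ has degree two and Jacobian $|4z^2|$, and $U=-U$. If $s=0$, integrating with respect to area gives
\[
\int_D|g|=\frac12\int_U\big|4z^2g(f_c(z))\big|=\frac12\int_U|g(z)+g(-z)|\le\int_U|g|<\int_D|g|,
\]
which is absurd.
\end{proof}

\subsection{Periodic points}

Let $\ZZbar\subset\bbC$ be the ring of algebraic integers.

\begin{prop}\label{prop:transitive}
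For each $n\ge1$, the group $\Gamma$ is transitive on the $n$-cycles of $\G$.
\end{prop}

\begin{proof}
For $n=1$, the polynomial $z^2-z+t$ is irreducible. Let $n\ge2$, and suppose that $\Gamma$ is not transitive. Then $\Phi_n=AB$, where $A,B\in\bbC[z,t]$ are monic of positive degree in $z$ and the roots of each form a union of cycles. For large $e$, the polynomial $A(t^e,t)$ has the same nonzero coefficients as $A$ and is a monic divisor of the monic polynomial $F_n(t^e,t)\in\bbZ[t]$. So $A$ has coefficients in $\ZZbar$, and likewise $B$. Put $\Delta:=\Res_z(A,B)\in\ZZbar[t]$.

\emph{The resultant $\Delta$ is constant.} Suppose that $\Delta(c)=0$. At a place above $c$, a root of $A$ and a root of $B$ then have the same reduction $z_0$. These roots lie on different $n$-cycles, so Lemma~\ref{lem:collide} gives $k=n$ and $q=1$, and Lemma~\ref{lem:transverse} applies to $z_0$. But $AB$ divides $F_n$ and both factors vanish at $(z_0,c)$, so $\partial F_n/\partial t$ vanishes there, a contradiction.

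\emph{This constant is a unit of $\ZZbar$.} If it lay in a maximal ideal $\frakp$, then $A$ and $B$ would have a common factor over $(\ZZbar/\frakp)(t)$. Then $F_n$ would not be separable over this field, contrary to Lemma~\ref{lem:sep}.

Now set $t=0$. The roots of $\Phi_n(z,0)$ are the points of period $n$ for $z^2$. They form the set $W$ of $(2^n-1)$th roots of unity whose order divides no $2^d-1$ with $1\le d<n$. Since $\Delta$ is a unit, so is $\omega-\omega'$ whenever $A(\omega,0)=B(\omega',0)=0$. On the other hand, if the order of $\omega/\omega'$ is a power of a prime $p$, then $\omega\equiv\omega'$ modulo any maximal ideal containing $p$. Hence \emph{two elements of $W$ whose ratio has prime-power order are roots of the same factor}.

Fix $\eta\in W$ of order $2^n-1$. Given $\omega\in W$, replace its $p$-primary components by those of $\eta$, one prime at a time. Each step multiplies by a root of unity of prime-power order. It also replaces the order by a multiple, so we never leave $W$. Thus every $\omega\in W$ is a root of the same factor as $\eta$, and the other factor has no roots. This is a contradiction.
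\end{proof}

\begin{prop}\label{prop:periodic}
For each $n\ge1$, the map $\Gamma\to\Aut(V_{0,n})$ is surjective.
\end{prop}

\begin{proof}
We have $\Aut(V_{0,n})=\prod_{k\mid n}S_k$, where $S_k$ is the automorphism group of the set of points of period $k$. By Lemma~\ref{lem:collide}(c), each local monodromy acts as an element of a single factor. So the image of $\Gamma$ is a product $\prod_{k\mid n}\Gamma_k$, where $\Gamma_k\subseteq S_k$ is generated by local monodromies. The group that $\Gamma_k$ induces on the $k$-cycles is generated by transpositions, and it is transitive by Proposition~\ref{prop:transitive}. It is therefore the full symmetric group.

It remains to find, for $k\ge2$, an element of $\Gamma_k$ that permutes one $k$-cycle transitively and fixes all other points. Its conjugates will then generate the rotations of all the $k$-cycles, giving $\Gamma_k=S_k$.

Let $\zeta$ be a primitive $k$th root of unity, and take a place above $c:=\zeta/2-\zeta^2/4$. Then $\zeta/2$ is a fixed point of $f_c$ with multiplier $\zeta$. Let $\alpha\in\G$ be a fixed point with $\bar\alpha=\zeta/2$. Since $t=\alpha-\alpha^2$ and $1-2\bar\alpha\ne0$, we have $\alpha\in\bbC[[t-c]]$ and $v(\alpha-\zeta/2)=1$. So for $H:=F_k/(z-\alpha)$, the value $H(\alpha)=(2\alpha)^k-1$ has valuation $1$. By Lemma~\ref{lem:collide}(b), the set $Z$ consists of $\alpha$ and one $k$-cycle. By Lemma~\ref{lem:local}, $\sigma$ is transitive on that cycle, and by Lemma~\ref{lem:collide}(c) it fixes all other periodic points.
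\end{proof}

\subsection{Strictly preperiodic points}

Put $a_j:=f^j(0)\in\bbZ[t]$. For $m,n\ge1$, the polynomial $E_{m,n}:=a_{m+n}+a_m$ is monic of degree $2^{m+n-1}$, so its roots are algebraic integers.

\begin{lem}\label{lem:mis}
The roots of $E_{m,n}$ are simple. For at least one root $c$, the point $0$ has portrait $(m+1,n)$ for $f_c$.
\end{lem}

\begin{proof}
For $j\ge1$ we have $a_j'=1+2a_{j-1}a_{j-1}'\equiv1\pmod2$. Since also $a_0=0$, we get $a_ja_j'\equiv a_j\pmod 2$ for all $j\ge0$. Hence $h:=E_{m,n}'/2$ lies in $\bbZ[t]$ and satisfies
\[
h\equiv1+a_{m+n-1}+a_{m-1},\qquad h^2\equiv1+(a_{m+n}-t)+(a_m-t)\equiv1+E_{m,n}\pmod2.
\]
At a root $c$ of $E_{m,n}$ we thus have $h(c)^2\in1+2\ZZbar$, so $h(c)\ne0$.

The polynomials $a_m,E_{m,1},\dots,E_{m,n-1}$ have total degree $2^{m+n-1}-2^{m-1}$. So some root $c$ of $E_{m,n}$ is a root of none of them. Then $b:=f_c^m(0)$ is nonzero, and $f_c^d(-b)=f_c^d(b)$ equals $-b$ for $d=n$ but not for $1\le d<n$. Thus $-b$ has period $n$. Distinct periodic points have distinct images, so $b$ is not periodic, while $f_c(b)=f_c(-b)$ has period $n$.
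\end{proof}

\begin{thm}\label{thm:finite}
For all $m\ge0$ and $n\ge1$, the map $\Gamma\to\Aut(V_{m,n})$ is surjective.
\end{thm}

\begin{proof}
The case $m=0$ is Proposition~\ref{prop:periodic}. The case $m=1$ follows, because $V_{1,n}=V_{0,n}\cup(-V_{0,n})$ and automorphisms commute with negation.

Assume the result for some $m\ge1$. The kernel of $\Aut(V_{m+1,n})\to\Aut(V_{m,n})$ is generated by the transpositions $(x,-x)$, where $x$ has portrait $(m+1,k)$ with $k\mid n$. By Lemma~\ref{lem:extend} and the inductive hypothesis, $\Gamma$ is transitive on the points $f(x)$ of portrait $(m,k)$. So for fixed $k$ these transpositions are conjugate under $\Gamma$, and it suffices to realize one of them.

By Lemma~\ref{lem:mis}, there is a root $c\in\ZZbar$ of $E_{m,k}$ for which $0$ has portrait $(m+1,k)$. Take a place above $c$, and put $H:=F_{m+1,n}$. We evaluate \eqref{eq:deriv} at a root $z_0$ of $H(z,c)$. The first factor lies in $-1+2\ZZbar$, so it is nonzero. For $j\ge1$, the point $f_c^j(z_0)$ has preperiod at most $m$, so it is nonzero too. Only the factor $2z$ can vanish. Hence $0$ is a double root of $H(z,c)$, and all other roots are simple.

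It follows that exactly two points of $V_{m+1,n}$ reduce to $0$, and that $\sigma$ fixes all the others. As $V_{m+1,n}$ is stable under negation, these two points have the form $\pm x$. No forward image of $x$ reduces to $0$, so reduction is injective on the orbit of $x$, and $x$ has portrait $(m+1,k)$. Finally,
\[
H(0,t)=a_{m+n}^2-a_m^2=(a_{m+n}-a_m)\,E_{m,n}.
\]
Since $k\mid n$, we have $a_{m+n}(c)=-a_m(c)\ne0$. So the first factor does not vanish at $c$, while the second has a simple zero there by Lemma~\ref{lem:mis}. Lemma~\ref{lem:local}, with $\alpha=0$, shows that $\sigma$ exchanges $x$ and $-x$.
\end{proof}

\section{Irreducibility}\label{sec:irred}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
Let $\iota$ and $\iota'$ be embeddings of $G$ in $\G$, and choose $V_{m,n}$ containing both images. By Lemma~\ref{lem:extend}, $\iota'\circ\iota^{-1}$ extends to an automorphism of $V_{m,n}$. By Theorem~\ref{thm:finite}, this automorphism is induced by an element of $\Gamma$. The embeddings therefore form a single $\Gamma$-orbit, and Proposition~\ref{prop:components} shows that $Y_1(G)$ is irreducible over $\bbC$. Being defined over $\bbQ$, it is geometrically irreducible, and so is $X_1(G)$. Hence $X_1(G)$ is irreducible over every field of characteristic zero.
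\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
An automorphism $\tau$ of $\G$ preserves each $V_{m,n}$. By Theorem~\ref{thm:finite}, the elements of $\Gamma$ that agree with $\tau$ on $V_{m,n}$ form a nonempty closed set. The sets $V_{m,n}$ are directed by inclusion and exhaust $\G$. Since $\Gamma$ is compact, some element agrees with $\tau$ on all of $\G$.
\end{proof}

\end{document}
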